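\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\title{Uniqueness of the derived equivalence \\ for a stratified Mukai flop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator \Gr {Gr}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \RHom {RHom}
\DeclareMathOperator \End {End}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \CH {CH}
\DeclareMathOperator \rank {rank}
\newcommand \A {\mathbb A}
\newcommand \C {\mathbb C}
\newcommand \Z {\mathbb Z}
\renewcommand \O {\mathcal O}
\renewcommand \P {\mathbb P}
\renewcommand \sl {\mathfrak{sl}}

\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
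\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We classify the Fourier--Mukai equivalences across a stratified Mukai flop of type $A$ or $D$ under which the points of the two varieties have no negative Ext groups.  If the exceptional locus is irreducible then there is exactly one for each integer, and locally they differ only by line bundles.  As corollaries, we find an explicit kernel for the flop of spinor varieties, show that the reduced fiber product gives an equivalence only for ordinary Mukai flops, and characterize Addington and Takahashi's equivalence between moduli spaces of sheaves on a K3 surface.
\end{abstract}

\section*{Introduction}

There are now several ways to prove that two birational holomorphic symplectic varieties are derived equivalent.  Kaledin \cite{kaledin} used quantization in positive characteristic.  Cautis, Kamnitzer, and Licata \cite{ckl} used categorical $\sl_2$ actions, which Addington and Takahashi \cite{at} carried over to moduli spaces of sheaves on K3 surfaces.  Halpern-Leistner \cite{hl} used windows.  Hyperholomorphic bundles have settled the question for compact hyperk\"ahler varieties of the known deformation types; see \cite{msyz,hs,dwz}.

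Each method involves choices, and the resulting functors look nothing alike.  Addington and Takahashi asked how theirs compares with Halpern-Leistner's.  Behind this lies a more basic question: does a flop have a preferred equivalence, which can be recognized without knowing how it was built?  We answer it for \emph{stratified Mukai flops} of types $A$ and $D$.  These are the flops
\[ X \to Y \leftarrow X' \]
modeled on the cotangent bundles of dual Grassmannians, or of dual spinor varieties.  Markman \cite{markman} found those of type $A$ among moduli spaces of sheaves, and Namikawa \cite{namikawa_orbits} showed that the two types connect all symplectic resolutions of a classical nilpotent orbit closure.

Let $U$ be the smooth locus of $Y$, regarded as an open set of both $X$ and $X'$, and let $Z$ be the fiber product $X \times_Y X'$ with its reduced structure.  Consider an equivalence $\Phi\colon D(X) \to D(X')$ whose kernel is supported set-theoretically on $Z$ and restricts to $\O_\Delta$ on $U \times U$.  Compositions of flop functors and their inverses give a great many of these.  We call $\Phi$ a \emph{Cohen--Macaulay equivalence} if
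\begin{equation} \label{star} \tag{$*$}
\Ext^{<0}(\Phi \O_x, \O_{x'}) = 0 = \Ext^{<0}(\O_{x'}, \Phi \O_x)
\end{equation}
for all closed points $x \in X$ and $x' \in X'$; the name is explained by Lemma \ref{sheaf}.  The condition holds whenever some t-structure has the points of both varieties in its heart.  Thus it is necessary if $\Phi$ is to exhibit the flop as a change of stability in one abelian category, as in Bridgeland's work on threefolds \cite{bridgeland}.

The base has a stratification $Y = Y_0 \sqcup Y_1 \sqcup \dotsb$ with $Y_0 = U$, and $Z$ is a union of closed subvarieties $Z_j$ lying over the closures of the $Y_j$.  Along $Y_1$ we have an ordinary Mukai flop, whose graph $Z_0$ is a blow-up with exceptional divisor $D_1$.  There the kernel of a Cohen--Macaulay equivalence restricts to $\O_{Z_0}(c D_1)$, and we call $c$ its \emph{degree}.

\begin{mainthm*}
Let $X \to Y \leftarrow X'$ be a stratified Mukai flop of type $A$ or $D$.
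\begin{enumerate}
\renewcommand \labelenumi {(\alph{enumi})}
\item For every locally constant function $c\colon Y_1 \to \Z$ there is a Cohen--Macaulay equivalence of degree $c$, and its kernel is unique up to isomorphism.
\item \'Etale locally on $Y$, this kernel is the pushforward, from the normal crossing locus of $Z$, of the line bundle
\[ \O\Bigl( \sum_j \bigl( \epsilon \tbinom j2 + cj \bigr) Z_j \Bigr) \]
described in \S\ref{sec:lb}.  Here $\epsilon = 1$ in type $A$ and $\epsilon = 2$ in type $D$.
\end{enumerate}
\end{mainthm*}

So the equivalence is determined by what it does along the shallowest stratum, however deep the stratification goes.  Conjugating by a line bundle of degree 1 on the flopping lines changes $c$ by 1.  Hence if $Y_1$ is connected and such a line bundle exists, as in the local models, the equivalence is unique up to conjugation by line bundles.

In the local model of type $A$, existence is due to \cite{ckl} and the formula for that kernel to Cautis \cite{cautis}, following Kawamata's treatment of $\Gr(2,4)$ \cite{kawamata_g24}; what is new there is uniqueness.  In type $D$ an equivalence exists locally by \cite{kaledin}, and Chaput and Fu \cite{cf} posed the problem of constructing one explicitly.  Part (b) solves it, and we get the formula as a consequence of uniqueness.

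For an ordinary Mukai flop the kernel $\O_Z$ gives an equivalence \cite{kawamata,namikawa1}, and Namikawa \cite{namikawa2} found that it fails to do so in the borderline case $\Gr(2,4)$.  This failure is the rule:

\begin{maincor} \label{cor:fiber}
The kernel $\O_Z$ induces an equivalence if and only if $Y_2$ is empty.
\end{maincor}

\begin{maincor} \label{cor:at}
Let $\chi > 0$, and let $M_\chi$ and $M_{-\chi}$ be the moduli spaces of \cite{at}.  The equivalence $D(M_\chi) \cong D(M_{-\chi})$ that comes from the categorical $\sl_2$ action is a Cohen--Macaulay equivalence followed by tensoring with a line bundle.  In particular, apart from that line bundle it is determined by one integer.
\end{maincor}

Tseu \cite{tseu} showed by a direct calculation that, in the local model of type $A$, the equivalence of \cite{ckl} is a window equivalence.  We discuss what this means for Addington and Takahashi's question in Remark \ref{windows}.  Hara \cite{hara} studied equivalences given by a pair of tilting bundles that agree on $U$.  All of these satisfy \eqref{star}, so apart from the degree they do not depend on the bundles.

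The proof reduces to comparing two kernels that differ only along the deepest component of $Z$.  Their difference in equivariant K-theory is a short sum of operators of rank one.  Taking traces of a Coxeter element isolates one of them, and a change of rank one can preserve the Euler form only if the fiber has the Betti numbers of a projective space.

We stop short of describing the whole groupoid of equivalences over $Y$: we do not prove that it is generated by Cohen--Macaulay equivalences, line bundles, and shifts.  Nor do we treat the two flops of type $E_6$.

In \S\ref{sec:models} we describe the local models.  In \S\S\ref{sec:cm}--\ref{sec:lb} we show that a Cohen--Macaulay equivalence is given locally by a sequence of integers, and in \S\ref{sec:bound} we bound the last of them.  In \S\S\ref{sec:unique}--\ref{sec:exist} we prove the Main Theorem, and in \S\ref{sec:moduli} we apply it to moduli spaces of sheaves.

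\subsection*{Conventions}
Varieties are quasi-projective over $\C$, and $D(X)$ is the bounded derived category of coherent sheaves.  We identify a Fourier--Mukai functor with its kernel.  Functors are derived, except that $\iota_*$ is underived when $\iota$ is an open embedding.  We write $N = \dim X$.

\section{The local models} \label{sec:models}

Fix $k \ge 1$.  In type $A$, let $n > 2k$, let $H = \mathrm{SL}_n$ act on $W = \C^n$, and let $G = \Gr(k,W)$ and $G' = \Gr(n-k,W)$.  In type $D$, let $n = 2k+1$, let $H = \mathrm{Spin}_{2n}$ act on $W = \C^{2n}$, and let $G$ and $G'$ be the two families of maximal isotropic subspaces.  We write $d = \dim G$, and $\O(1)$ for the ample generator of $\Pic(G)$ or $\Pic(G')$.

Let $J_a$ be the space of $a \times a$ matrices in type $A$, and of skew-symmetric $2a \times 2a$ matrices in type $D$.  Set $s = \dim J_2$, which is 4 or 6.  The center of $H$ acts on $\O_G(1)$ by a character of order $\nu = n/\gcd(n,k) \ge 3$ in type $A$, and $\nu = 4$ in type $D$.  In both cases,
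\begin{equation} \label{nu}
s < 2\nu.
\end{equation}
The topological Euler characteristic $e(G)$ is $\binom nk$ or $2^{n-1}$, so
\begin{equation} \label{euler}
e(G) \ge 3, \qquad \text{and} \qquad e(G) > d+1 \ \text{ if } k \ge 2.
\end{equation}

The model flop has
\[ X = T^*G = \{ (V,\varphi) \in G \times \operatorname{Lie} H : \varphi(W) \subset V,\ \varphi(V) = 0 \} \]
and $X' = T^*G'$.  Forgetting $V$ makes each a small resolution of the variety $Y$ of all $\varphi$ with $\varphi^2 = 0$ and $\rank \varphi \le \epsilon k$.  Let $Y_j$ be the orbit where $\rank \varphi = \epsilon(k-j)$.  Its closure is normal with rational singularities \cite{kempf}.  Near a point of $Y_j$ the flop is the product of an affine space with the model in which $k$ and $n$ are replaced by $j$ and $n-2(k-j)$.

\begin{defn}
A \emph{stratified Mukai flop} of type $A$ or $D$ is a diagram of projective morphisms of varieties $X \to Y \leftarrow X'$ that is isomorphic, \'etale locally on $Y$, to the product of a model of that type with an affine space.
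\end{defn}

The strata $Y_j$ make sense globally, being cut out by iterated singular loci.  A \emph{chart} at $y \in Y_k$ is an irreducible affine \'etale neighborhood of $y$, with an \'etale map to such a product that takes $y$ to the origin and identifies the two diagrams.  Because closures of strata are normal, we may and do shrink each chart so that its strata $Y_j$ are irreducible.

\subsection*{The fiber product}
In the model, a point of $Z$ is a triple $(V,V',\varphi)$.  Write
\[ \dim (V \cap V') = \epsilon a \qquad \text{and} \qquad \rank \varphi = \epsilon \rho. \]
Given $V$ and $V'$, the operator $\varphi$ ranges over $\Hom(W/(V+V'),\, V \cap V')$ or $\Lambda^2(V \cap V')$.  So the $H$-orbits in $Z$ are the level sets $Z(a,\rho)$ for $0 \le \rho \le a \le k$.

Following \cite{cautis}, we view $Z$ as the central fiber of a family.  Let $\Gamma$ be the reduced variety of quadruples $(V,V',\varphi,t)$, where $t \in \A^1$ and $\varphi \in \End(W)$ acts by $t$ on $V$ and $W/V'$, and by $-t$ on $V'$ and $W/V$; in type $D$ we require $\varphi$ to be skew.  Imposing only the conditions on $V$, or only those on $V'$, gives smooth deformations of $X$ and $X'$.  For $t \ne 0$ the fiber of $\Gamma$ is the graph of an isomorphism between them.  The group $H \times \C^\times$ acts on everything, with $\C^\times$ scaling $(\varphi,t)$.

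\begin{lem} \label{slice}
Near a point of $Z(a,\rho)$, the variety $\Gamma$ is \'etale locally the product of a smooth variety with a neighborhood of the origin in
\[ \{ (x,y,t) \in J_b \times J_b \times \A^1 : xy = yx = t \cdot \mathrm{id} \}, \qquad b = a - \rho. \]
\end{lem}
\begin{proof}
Let $V_1 = V \cap V'$.  Split $W = (V_1 \oplus V_1^c) \oplus V_2 \oplus V_2'$ with $V = V_1 \oplus V_2$ and $V' = V_1 \oplus V_2'$, compatibly with the quadratic form in type $D$.  We get a slice to the orbit of $(V,V')$ in $G \times G'$ by replacing the summand $V_1$ of $V'$ with the graph of a matrix $x \in J_a$.  Over this slice, $\varphi$ must act by $t$ on $V_2$, by $-t$ on $V_2'$, and by
$\left(\begin{smallmatrix} t & -2y \\ 0 & -t \end{smallmatrix}\right)$
on $V_1 \oplus V_1^c$, where $y \in J_a$ and $xy = yx = t \cdot \mathrm{id}$.  At the given point $y$ has rank $\epsilon\rho$.  Changing bases, we may take $y$ to be block diagonal nearby, with one invertible block of that size.  Then $x$ is block diagonal too, and its corresponding block is determined.  The remaining blocks lie in $J_b$.
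\end{proof}

Thus $Z$ has pure dimension $N$, the orbit $Z(a,\rho)$ has codimension $\dim J_{a-\rho}$, and the components are the closures $Z_j$ of the orbits $Z(k-j,k-j)$.  In particular $Z_k = G \times G'$.  Let $\Sigma \subset Z$ be the closed set where $a - \rho \ge 2$, which has codimension at least $s \ge 4$, and use a superscript $\circ$ for the complement of $\Sigma$.  Then $\Gamma^\circ$ is smooth, and
\[ Z^\circ = Z_0^\circ + \dotsb + Z_k^\circ \]
is the divisor of $t$.  It has simple normal crossings, and its double locus is the disjoint union of the orbits
\[ D_j = Z_{j-1}^\circ \cap Z_j^\circ = Z(k-j+1,\,k-j). \]

The locus $D \subset G \times G'$ where $a \ge 1$ is a prime divisor.  It is cut out by an invariant section $\theta$ of $\O(1,1)$, which is $\det x$ or $\operatorname{Pf} x$ in the slice above.  At a general point of $Z_j$ we have $x = ty^{-1} \in J_{k-j}$.  So $\theta$ vanishes to order $k-j$ along $Z_j$, and the birational map $\Gamma \to G \times G' \times \A^1$ has discrepancy $\dim J_{k-j}$ there.  Hence on $\Gamma^\circ$ we have
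\begin{align}
\O(-1,-1) &\cong \O\bigl(\textstyle\sum j Z_j\bigr), \label{linear} \\
\omega_{\Gamma^\circ} &\cong \omega_{G \times G'} \otimes \O\bigl(\textstyle\sum (\dim J_{k-j}) Z_j\bigr). \label{canonical}
\end{align}

\section{Cohen--Macaulay kernels} \label{sec:cm}

Consider any stratified Mukai flop, and a kernel $K \in D(X \times X')$ supported on $Z$ that induces a functor $\Phi$.

\begin{lem} \label{sheaf}
Condition \eqref{star} holds if and only if $K$ is a Cohen--Macaulay sheaf of dimension $N$, or zero.
\end{lem}
\begin{proof}
The derived fiber of $K$ at $(x,x')$ is dual to $\RHom(\Phi\O_x,\O_{x'})$.  By Serre duality, \eqref{star} says that this fiber lies in degrees $[-N,0]$.  Equivalently, $K$ is locally a complex of vector bundles in those degrees.  Since $Z$ has codimension $N$, the acyclicity lemma says that such a complex resolves a sheaf of projective dimension at most $N$, which is then Cohen--Macaulay.  The converse is the Auslander--Buchsbaum formula.
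\end{proof}

For the rest of the section, $K$ is a Cohen--Macaulay equivalence.

\begin{lem} \label{mult}
The sheaf $K$ has length 1 at every generic point of $Z$.  In particular it is an $\O_Z$-module.
\end{lem}
\begin{proof}
The length is 1 over $U$.  Suppose that it is 1 over $Y_j$ for all $j < k$, take $y \in Y_k$, and let $G$ and $G'$ be the fibers over $y$.  In a chart at $y$, the cycle of $K$ is $[Z] + (\mu-1)[Z_k]$ for some $\mu \ge 0$.

An $N$-cycle $z$ on $Z$ acts as a correspondence $\CH_i(G) \to \CH_i(G')$, by refined intersection \cite[Ch.~8 and 16]{fulton}, and this action can be computed in the chart.  Define $\alpha(z) \in \Z$ by $z_*[G] = \alpha(z)[G']$.  We compute it for three cycles.

First, Riemann--Roch with supports shows that $\Phi\colon K_0(G) \to K_0(G')$ multiplies ranks by $\alpha([K])$.  This map is bijective, so $\alpha([K]) = \pm1$.

Second, in the model $[Z]$ is a specialization of graphs of isomorphisms.  Specialization commutes with composition, so $[Z]$ is inverse to its transpose, as in \cite{riess}.  Hence $\alpha([Z]) = \pm 1$.

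Third, the intersection of $Z_k$ with $G \times X'$ is $G \times G'$, with excess bundle $\Omega_G$.  Hence $\alpha([Z_k]) = (-1)^d e(G)$.

Therefore $|\mu-1| \cdot e(G) \le 2$, and $\mu = 1$ by \eqref{euler}.  The last claim follows because $K$ has no embedded points.
\end{proof}

Now we can pull $K$ back along \'etale maps to $Y$.  The functor induced by an $\O_Z$-module is $\O_Y$-linear, and it and its adjoints commute with flat base change, so being a Cohen--Macaulay equivalence is an \'etale local property on $Y$.  Convolution with $K$ identifies $\Ext^*(\O_\Delta,\O_\Delta)$ with $\Ext^*(K,K)$, compatibly with restriction to $U$.  In degree zero this gives
\begin{equation} \label{end}
\End(K) = H^0(\O_X) = H^0(\O_U).
\end{equation}
We fix a trivialization of each kernel over $U$.  By \eqref{end}, if two kernels are isomorphic then exactly one isomorphism respects the trivializations.

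\begin{lem} \label{invertible}
In a chart, the restriction of $K$ to $Z^\circ$ is a line bundle.
\end{lem}
\begin{proof}
This is clear at smooth points of $Z$, so we need only consider the divisors $D_j$.

At the generic point of $D_j$, the local ring of $Z$ is a node.  A torsion-free module of rank 1 on both branches is either free, or the direct sum of the two branches.  In the second case, the endomorphism that is $0$ on $Z_i$ for $i < j$ and $1$ on $Z_i$ for $i \ge j$ is regular in codimension 1.  It is then regular everywhere because $K$ is Cohen--Macaulay, contradicting \eqref{end}.  So $K$ is invertible at the generic point of $D_j$.

The Lie algebra of $H$ and the translations of the affine space give vector fields $\xi$ on $X \times X'$ that are tangent to $Z$ and span the tangent spaces of $D_j$.  The obstruction to lifting $\xi$ to a derivation of $K$ lies in
\[ \Ext^1(K,K) \cong H^0(T_X) \oplus H^1(\O_X) = H^0(T_X). \]
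It vanishes over $U$, where $K = \O_\Delta$, so it vanishes.  Hence the Fitting ideals of $K$, and their radicals, are preserved by every $\xi$.  The closed subset of $D_j$ where $K$ needs more than one generator is therefore empty or all of $D_j$, and we have seen that it misses the generic point.
\end{proof}

Over $Y_0 \cup Y_1$ the set $\Sigma$ is empty, so $K$ is a line bundle on $Z$ there.  Its generator over $U$ is a rational section on $Z_0$, and the \emph{degree} of $K$ is the order of that section along $D_1$.  This is a locally constant function on $Y_1$, and by \eqref{end} it does not depend on the trivialization.

\section{Line bundles} \label{sec:lb}

In the model, let $\iota\colon Z^\circ \to Z$ be the inclusion.  For a sequence of integers $\mathbf c = (c_0,\dotsc,c_k)$ with $c_0 = 0$, set
\[ L_{\mathbf c} = \O_{\Gamma^\circ}\bigl(\textstyle\sum c_j Z_j\bigr)\big|_{Z^\circ} \qquad \text{and} \qquad K_{\mathbf c} = \iota_* L_{\mathbf c}. \]
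These sheaves are coherent, $H \times \C^\times$-equivariant, and trivialized over $U$.  We use the same names for their pullbacks to a chart.

\begin{prop} \label{sequence}
In a chart, every Cohen--Macaulay equivalence $K$ is isomorphic to some $K_{\mathbf c}$, where $c_1$ is the degree of $K$.  Moreover, $K_{\mathbf c}$ is a Cohen--Macaulay equivalence on the model itself.
\end{prop}
\begin{proof}
We have $K = \iota_* (K|_{Z^\circ})$, so it is enough to identify the line bundle $K|_{Z^\circ}$.  Suppose that we have chosen $c_0, \dotsc, c_{j-1}$ and an isomorphism $\beta\colon L_{\mathbf c} \to K|_{Z^\circ}$ over $Y_0 \cup \dotsb \cup Y_{j-1}$; the later entries of $\mathbf c$ play no role there.  Because $D_j$ is irreducible, there is a unique $c_j$ for which $\beta|_{Z_{j-1}^\circ}$ has neither a zero nor a pole along $D_j$.  Then $\beta$ gives a trivialization of $L_{\mathbf c}^{-1} \otimes K$ on $D_j$.  Since the components of $Z^\circ$ cross normally, it remains to extend this trivialization to the part of $Z^\circ$ that lies over $Y_j$.

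Over $Y_j$ the variety $Z$ is a bundle whose fibers are the $G \times G'$ of a smaller model, and the closure of $D_j$ is the relative divisor $D$.  The set $\Sigma$ has codimension at least 4 in the bundle and at least 3 in the divisor.  So our line bundle extends over the bundle, and its trivialization extends over the divisor.  Now $D$ is ample and $\dim G \ge 2$, so $D$ contains curves in the fibers of both projections of $G \times G'$.  Thus the line bundle is trivial on each $G \times G'$, and is pulled back from $Y_j$.  Because $H^0(\O_D) = \C$, the trivialization is pulled back from $Y_j$ as well, which gives the extension.

For the last claim, $K_{\mathbf c} \boxtimes \O_\Delta$ is a Cohen--Macaulay equivalence over a neighborhood of the origin in the product of the model with an affine space.  The images of this neighborhood under scalings and translations cover the product, and the affine factor can then be removed.
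\end{proof}

\begin{lem} \label{recover}
Let $K_{\mathbf c}$ and $K_{\mathbf c'}$ be Cohen--Macaulay equivalences on the model.  If they are isomorphic over $Y_0 \cup \dotsb \cup Y_j$, then $c_i = c'_i$ for all $i \le j$.
\end{lem}
\begin{proof}
Suppose that $i \le j$ is the first index where they differ.  By \eqref{end}, we may assume that the isomorphism is the tautological one over $Y_0 \cup \dotsb \cup Y_{i-1}$.  But on $Z_{i-1}^\circ$ that one has order $c'_i - c_i \ne 0$ along $D_i$.
\end{proof}

\section{A bound from the Segre cone} \label{sec:bound}

\begin{prop} \label{bound}
If $k \ge 2$ and $K_{\mathbf c}$ is a Cohen--Macaulay sheaf, then
\[ -1 \le c_k - 2c_{k-1} + c_{k-2} \le s-1. \]
\end{prop}
\begin{proof}
Apply Lemma \ref{slice} at a point of $Z(2,0)$.  On $J_2$, the function $\theta$ is a non-degenerate quadratic form, and the adjugate $y \mapsto y^\sharp$, characterized by $yy^\sharp = \theta(y) \cdot \mathrm{id}$, is a linear involution.  The equations of the slice say that
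\[ (x,\,y^\sharp,\,t) = (uw,\ vw,\ uv\,\theta(w)) \]
for some $u, v \in \C$ and $w \in J_2$.  So the slice is the affine cone $C$ over the Segre embedding of $\P^1 \times \P^{s-1}$.  The components $Z_k$, $Z_{k-1}$, and $Z_{k-2}$ are given by $v = 0$, $\theta(w) = 0$, and $u = 0$.

On the punctured cone $C^\circ$ the pullback of $\O(1,1)$ is trivial, so $\O(\sum c_j Z_j)$ is the pullback of $\O(i,0)$, where $i = c_k - 2c_{k-1} + c_{k-2}$.  Its cohomology is
\[ H^p = \bigoplus_{l \in \Z} H^p(\P^1 \times \P^{s-1},\, \O(i+l,\,l)). \]
By the K\"unneth formula, $H^1$ and $H^{s-1}$ are finite-dimensional.  The first is non-zero exactly when $i \le -2$, and the second exactly when $i \ge s$.

The divisor $t = 0$ in $C$ has dimension $s$.  Because $K_{\mathbf c}$ is Cohen--Macaulay, the cohomology of $L_{\mathbf c}$ on the punctured divisor vanishes in degrees 1 and $s-2$.  By the long exact sequence, multiplication by $t$ is surjective on $H^1$ and injective on $H^{s-1}$.  It raises $l$, so it is nilpotent on both, and hence both vanish.
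\end{proof}

\section{Uniqueness} \label{sec:unique}

\begin{thm} \label{key}
Let $k \ge 2$, and let $K_{\mathbf c}$ and $K_{\mathbf c'}$ be Cohen--Macaulay equivalences on the model.  If $c_j = c'_j$ for all $j < k$, then $c_k = c'_k$.
\end{thm}

Before proving this we deduce the uniqueness in the Main Theorem.  We use induction on the largest $k$ with $Y_k \ne \varnothing$.  Isomorphisms that respect the trivializations over $U$ agree on overlaps by \eqref{end}, so by descent we may work in a chart.  There Proposition \ref{sequence} writes the two kernels as $K_{\mathbf c}$ and $K_{\mathbf c'}$ with $c_1 = c'_1$, and if $k = 1$ then we are done.  If $k \ge 2$ then the induction hypothesis applies to the model with the origin of $Y$ removed.  So $c_j = c'_j$ for $j < k$ by Lemma \ref{recover}, and $\mathbf c = \mathbf c'$ by Theorem \ref{key}.

\begin{proof}[Proof of Theorem \ref{key}]
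Write $K = K_{\mathbf c}$ and $K' = K_{\mathbf c'}$, and suppose that $m = c'_k - c_k$ is positive.  By Proposition \ref{bound} and \eqref{nu},
\begin{equation} \label{small}
m \le s < 2\nu.
\end{equation}
We work $H \times \C^\times$-equivariantly, and let $q$ be the character of $\C^\times$ spanned by the function $t$.

\paragraph{Step 1:} Compute $[K'] - [K]$.

The line bundles $K'|_{Z_k^\circ}$ and $\O(-Z_k)|_{Z_k^\circ}$ extend to equivariant line bundles $L$ and $I$ on $Z_k = G \times G'$.  Because the divisor of $t$ is $\sum Z_j$, we have $I = q \cdot \O(D)$.  We claim that
\begin{equation} \label{difference}
[K'] - [K] = (1-q) \sum_{i=0}^{m-1} [L \otimes I^i]
\end{equation}
in the Grothendieck group of equivariant sheaves on $Z$.

The inclusion $\O \to \O(mZ_k)$ on $\Gamma^\circ$ gives a map $K \to K'$, which is an isomorphism away from $Z_k$.  Near $D_k$ we have $t = xy$ with $Z_k = \{y = 0\}$, and the map is multiplication by $y^m$ on $\O/(xy)$.  So on $Z^\circ$ its kernel is
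\[ L \otimes I^m(-D) = q \cdot L \otimes I^{m-1}, \]
and its cokernel has a filtration whose quotients are $L$ and the sheaves $(L \otimes I^i)|_D$ for $1 \le i \le m-1$.

We check that the same is true on all of $Z$.  For the kernel, this holds because $\iota_*$ is left exact.  The kernel, $K$, and $K'$ then all have depth at least 4 along $\Sigma$.  So the cokernel has depth at least 2 there, and is the pushforward of its restriction to $Z^\circ$.  Finally, $D$ is Cohen--Macaulay and meets $\Sigma$ in codimension at least 3.  So $R^1\iota_*$ vanishes on the restrictions of the sheaves $(L \otimes I^i)|_D$, and the filtration extends with the same quotients.

Now \eqref{difference} follows from $[(L \otimes I^i)|_D] = [L \otimes I^i] - q[L \otimes I^{i-1}]$.

\paragraph{Step 2:} Isolate one term.

Let $\Phi$ and $\Phi'$ be the equivalences of equivariant derived categories induced by $K$ and $K'$, and let $\Psi = \Phi^{-1}\Phi'$.  The kernel $L \otimes I^i$ induces a functor of the form
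\[ E \mapsto \RHom(P_i,E) \otimes P'_i[d], \]
where $P_i$ and $P'_i$ are equivariant line bundles on the zero sections $G \subset X$ and $G' \subset X'$, and $P_i \cong P_0(-i)$ up to a character of $\C^\times$.

Let $i_0 = \lfloor m/2 \rfloor$, and put $P = P_{i_0}$, $P' = P'_{i_0}$, and $Q = \Phi^{-1}P'$.  Call an equivariant object \emph{homogeneous} if the center of $H$ acts on it by the same character as on $P$.  The center acts trivially on all our kernels, so our functors preserve homogeneous objects, and $P'$ and $Q$ are homogeneous.  On the other hand, \eqref{small} gives $|i - i_0| < \nu$ for all $0 \le i < m$, so no other $P_i$ is homogeneous.

Let $g \in H$ be a lift of a Coxeter element $w$ to the normalizer of a maximal torus.  We use the following facts, which go back to Kostant \cite{kostant}.  Since $w$ has no eigenvalue 1, it has finitely many fixed points on the torus, so $g$ has finite order.  For the same reason $\tau \mapsto \tau\, w(\tau)^{-1}$ is surjective on the torus, so $g$ is conjugate to $zg$ for every central $z$.  Thus $g$ has trace zero on any representation on which the center acts by a non-trivial character.

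For equivariant objects $E$ and $F$, at least one of them supported on the zero section, let
\[ \langle E,F \rangle \in \C[q,q^{-1}] \]
be the graded trace of $g$ on $\sum (-1)^p \Ext^p(E,F)$.  This pairing is preserved by our equivalences.  Dualizing a representation acts on its graded trace by complex conjugation and $q \mapsto q^{-1}$, which we denote by a bar.  Set
\[ f(E) = (-1)^d (1-q) \langle P,E \rangle. \]
If $E$ is homogeneous then $\langle P_i,E \rangle = 0$ for $i \ne i_0$.  So for homogeneous $E$ and $F$, with $F$ supported on $G$, formula \eqref{difference} gives
\begin{align}
\langle \Psi E, F \rangle &= \langle E,F \rangle + \overline{f(E)}\, \langle Q,F \rangle, \label{left} \\
\langle E, \Psi F \rangle &= \langle E,F \rangle + f(F) \langle E,Q \rangle. \label{right}
\end{align}

\paragraph{Step 3:} Derive a contradiction.

The normal bundle of $G$ is $q^{-1} \cdot \Omega_G$, and the connected group $H$ acts trivially on the Hodge cohomology of $G$.  So
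\[ \langle P,P \rangle = \sum_{p=0}^d b_{2p}(G)\, q^{-p}, \]
and in particular $f(P) \ne 0$.  Expanding $\langle \Psi E, \Psi P \rangle = \langle E,P \rangle$ by \eqref{left} and then \eqref{right}, we get
\[ f(P) \langle E,Q \rangle = -\overline{f(E)}\, \langle Q, \Psi P \rangle. \]
By Serre duality, $\overline{\langle P,E \rangle}$ is a fixed power of $q$ times $\langle E,P \rangle$.  Hence there is a $\lambda \in \C(q)$ such that for all homogeneous $E$,
\[ \langle E,Q \rangle = \lambda \langle E,P \rangle \qquad \text{and} \qquad \langle E,\Psi P \rangle = (1 + \lambda f(P)) \langle E,P \rangle; \]
the second equation follows from the first and \eqref{right}.

Let $\widetilde P$ and $\widetilde P'$ be the pullbacks of $P$ and $P'$ to line bundles on $X$ and $X'$, so that $\langle \widetilde P,P \rangle = \langle \widetilde P',P' \rangle = 1$.  Taking $E = \widetilde P$ shows that $\lambda$ lies in $\C[q,q^{-1}]$.  Taking $E = \Phi^{-1}\widetilde P'$ shows that it is a unit there, and taking $E = \Psi\widetilde P$ shows that $1 + \lambda f(P)$ is a unit too.  Units are monomials, so
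\[ f(P) = \pm(1-q) \sum_{p=0}^d b_{2p}(G)\, q^{-p} \]
has at most two terms.  This forces $b_{2p}(G) = 1$ for all $0 \le p \le d$, which contradicts \eqref{euler}.
\end{proof}

\begin{rmk}
When $k = 1$ the fiber is a projective space, and there is no contradiction: kernels of consecutive degrees really do differ by a term as in \eqref{difference}.  We have excluded the divisorial case $n = 2k$ of type $A$; there $\nu = 2$, and \eqref{nu} fails.
\end{rmk}

\section{Existence and the formula for the kernel} \label{sec:exist}

First we produce one Cohen--Macaulay equivalence on the model.  In type $A$ we could use the kernel of \cite{ckl,cautis}.  In both types we can use Kaledin's theorem \cite[Thm.~1.6 and its proof]{kaledin}, which is also discussed in \cite{hara}: over an \'etale neighborhood of any point of $Y$, the two symplectic resolutions $X$ and $X'$ carry tilting bundles whose endomorphism algebras are isomorphic to the same $\O_Y$-algebra $\Lambda$.

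On $U$ the two bundles differ by a line bundle, which extends to $X'$, so after a twist we may assume that they agree.  Then the kernel of
\[ D(X) \cong D(\Lambda\text{-mod}) \cong D(X') \]
is supported on $Z$ and restricts to $\O_\Delta$ over $U$.  Points of $X$ and $X'$ correspond to $\Lambda$-modules, so \eqref{star} holds.  By Proposition \ref{sequence}, some $K_{\mathbf c}$ is a Cohen--Macaulay equivalence on the model.

By \eqref{linear}, tensoring with $\O(-1,-1)$ adds $j$ to each $c_j$, so on the model every degree occurs.  For a general flop and a given function $c$, we thus have a kernel of degree $c$ in every chart.  By uniqueness and \eqref{end}, these are identified on overlaps by isomorphisms that satisfy the cocycle condition, so they descend.  This completes the proof of part (a).

For part (b), observe that the dual sheaf $\mathcal{E}xt^N(K_{\mathbf c},\omega_{X \times X'})$ is the transpose of the inverse kernel, so it is another Cohen--Macaulay equivalence.  Its restriction to $Z^\circ$ is $L_{\mathbf c}^{-1} \otimes \omega_{\Gamma^\circ}$.  Since $\omega_{G \times G'}$ is a power of $\O(-1,-1)$, formulas \eqref{linear} and \eqref{canonical} show that its sequence is
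\[ \dim J_{k-j} - c_j + (\text{an affine function of } j). \]
Twist it by a power of $\O(-1,-1)$ so that it has degree $c_1$.  By uniqueness and Lemma \ref{recover}, its sequence is then $\mathbf c$.  Hence $2c_j - \dim J_{k-j}$ is an affine function of $j$.  The second difference of $\dim J_a$ is $2\epsilon$, so the second difference of $c_j$ is $\epsilon$, and
\[ c_j = \epsilon\tbinom j2 + c_1 j. \]
This proves the Main Theorem.

\begin{proof}[Proof of Corollary \ref{cor:fiber}]
If $Y_2$ is empty then $\O_Z$ is the kernel of degree 0.  Otherwise, take a chart at a point of $Y_2$.  There $\Gamma$ is locally smooth, or the product of a smooth variety with the Segre cone of \S\ref{sec:bound}, so it is Cohen--Macaulay.  The divisor of $t$ is then Cohen--Macaulay and generically reduced, so it equals $Z$, and $\O_Z = K_{(0,0,0)}$ is a Cohen--Macaulay sheaf.  Its sequence does not have second difference $\epsilon$, so it does not induce an equivalence.
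\end{proof}

\section{Moduli spaces of sheaves} \label{sec:moduli}

Let $S$ be a K3 surface with $\Pic(S) = \Z h$.  As in \cite[\S3]{at}, let $M_\lambda$ be the moduli spaces of stable sheaves with Mukai vectors $(r,h,r-r_0)$, for a fixed $r_0$, indexed by Euler characteristic.  When $r < 0$ we regard the points as shifted derived duals of stable sheaves, so that all cases can be described in the same words.

An object $F \in M_\lambda$ has a universal extension $\widetilde F$ by $H^1(F) \otimes \O_S$, with $H^1(\widetilde F) = 0$.  It is recovered from $\widetilde F$ and the subspace $V_F = H^1(F) \subset H^0(\widetilde F)$.  The correspondences of \cite{at} consist of pairs of objects with the same $\widetilde F$ and nested subspaces.

Fix $\chi > 0$.  We recall why $M_\chi \dashrightarrow M_{-\chi}$ is a stratified Mukai flop in our sense.  The $M_\lambda$ are moduli spaces of Bridgeland-stable objects next to a wall on which the stable factors of $F$ are $\widetilde F$ and copies of $\O_S[1]$.  This is shown in \cite{bayer} for $r=0$, by an argument that uses only the minimality of $c_1 = h$.  The wall gives contractions \cite{bm}
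\[ M_\chi \to Y \leftarrow M_{-\chi} \]
whose fibers are the sets where $\widetilde F$ is constant.  They are locally described by the Ext quiver of the stable factors \cite{as,hl}.  If $h^0(\widetilde F) = \chi+2k$, this gives the product of an affine space with the model of type $A$ having $n = \chi+2k$; Artin approximation makes the description \'etale local.  The stratum $Y_1$ is irreducible or empty by \cite[\S2]{at}.

\begin{proof}[Proof of Corollary \ref{cor:at}]
The kernel $T$ of \cite[\S1]{at} is an iterated extension of the objects
\[ \Theta_j = F^{(\chi+j)}_j * E^{(j)}_{\chi+j}, \qquad j \ge 0. \]
These are supported on $Z$.  Over $U$ only $\Theta_0$ survives, and it is a line bundle on the diagonal, which we remove by a twist.  By Lemma \ref{sheaf} it is enough to show that each non-zero $\Theta_j$ is a Cohen--Macaulay sheaf of dimension $N$.  We adapt the local argument of \cite{ckl,cautis}.

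Let $\lambda = \chi+2j$.  Let $X_1$ and $X_2$ be the correspondences between $M_\lambda$ and $M_{\pm\chi}$, and let
\[ R = X_1 \times_{M_\lambda} X_2. \]
A point of $R$ is an object $F \in M_\lambda$ with two subspaces of $H^0(F)$, of dimensions $j$ and $\chi+j$.

Locally on $M_\lambda$, the cohomology of $F$ is computed by a matrix $\delta\colon \C^{\lambda+l} \to \C^l$.  All the correspondences are smooth of the expected dimension \cite[\S\S3 and 6]{at}, and applying this to the one that parametrizes subspaces of dimension $h^0(F)$ shows that $\delta$ is transverse to the rank strata.  After choosing bases of the two subspaces, we find that $R$ has the same singularities, up to smooth morphisms, as an open part of the variety of complexes
\[ \C^\lambda \to \C^{\lambda+l} \to \C^l. \]
That variety is a complete intersection with rational singularities \cite{kempf_complexes}.  So $R$ has the expected dimension $N$, and canonical Gorenstein singularities.  In particular $\Theta_j = \pi_* L$, where $\pi\colon R \to M_\chi \times M_{-\chi}$ is the projection and
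\[ L = L_{X_1} \otimes L_{X_2}^{-1} \otimes \omega_{X_2}. \]
We have $\omega_R = \omega_{X_1} \otimes \omega_{X_2}$, so by \cite[Thm.~5.1]{at} the line bundle $L^2 \otimes \omega_R^{-1}$ is pulled back by $\pi$.

The map $\pi$ is birational onto its image.  Its fiber over $(F_1,F_2)$ is a Grassmannian of subspaces $V_F \subset V_{F_1} \cap V_{F_2}$.  The adjunction calculation of \cite[Prop.~A.1(b)]{at} needs only that the correspondences have the expected dimension.  It shows that, up to pullbacks from $M_{\pm\chi}$,
\[ \omega_{X_1} = \det(V_{F_1}/V_F)^{\chi} \qquad \text{and} \qquad \omega_{X_2} = \det(V_{F_2}/V_F)^{-\chi}. \]
Thus $\omega_R$, and hence $L$, is numerically trivial on the fibers of $\pi$.  By Kawamata--Viehweg vanishing, both $\pi_* L$ and $\pi_*(L^{-1} \otimes \omega_R)$ are sheaves.  They are Grothendieck dual to one another up to a shift by $N$, so they are Cohen--Macaulay.
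\end{proof}

\begin{rmk} \label{windows}
Whether an equivalence over $Y$ is Cohen--Macaulay can be checked \'etale locally.  So by Tseu's theorem \cite{tseu}, an equivalence over $Y$ that extends the identity of $U$ is Cohen--Macaulay if in each chart it is conjugate, by a line bundle, to the window equivalence of \cite{hls} that Tseu considers.  Halpern-Leistner's construction \cite{hl} is a globalization of such local window equivalences.  Any equivalence of this kind can differ from the one in Corollary \ref{cor:at} only by a line bundle and the value of $c$.
\end{rmk}

\end{document}
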